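\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\numberwithin{equation}{section}
\title{The worst-case mixing time of random-to-random\\shuffling on linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case mixing time of the random-to-random shuffle of Ayyer, Schilling, and Thi\'ery. The maximum of $\tmix(\varepsilon)$ over $n$-element posets is $(1+o(1))\,n\log(n/\varepsilon)$, uniformly for $\varepsilon$ bounded away from one. The upper bound halves the coefficient of $\log(1/\varepsilon)$ in a theorem of Wang. The lower bound comes from explicit posets of logarithmic width. It shows that the antichain, which mixes at $\frac34n\log n$, is not the slowest poset. We also strengthen $O(n\log n)$ mixing from total variation to relative pointwise distance.
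\end{abstract}

\section{Introduction}

Ayyer, Schilling, and Thi\'ery extended the random-to-random card shuffle to the linear extensions of a finite poset \cite{AST17}. The original shuffle corresponds to an antichain and has cutoff at $\frac34n\log n$, by results of Subag \cite{Sub13} and of Bernstein and Nestoridi \cite{BN19}. For arbitrary posets, Wang recently proved the conjectured order $n\log n$, with the bound $(1+o(1))\,n\log(n/\varepsilon^2)$ \cite{Wan26}. This leaves the worst-case coefficient of $n\log n$ between $3/4$ and $1$, and that of $n\log(1/\varepsilon)$ between $1$ and $2$. We show that both equal $1$.

Let $P$ have $n\ge2$ elements, and let $\pi$ be uniform on the set $\cL(P)$ of its $N$ linear extensions $x=x_1\cdots x_n$. The involution $\tau_l$ swaps the letters in positions $l,l+1$ if they are incomparable. If they are comparable, the swap is \emph{blocked} and the word is unchanged. Let $U_j$ apply $\tau_{j-1},\ldots,\tau_1$ in this order. A step of the shuffle draws independent uniform $i,j\in\{1,\ldots,n\}$ and replaces $x$ by $U_j^{-1}U_ix$. After cancellation, this is a scan of adjacent swaps from position $i$ to position $j$. Its kernel is $M=KK^*$, where $K$ applies a uniformly chosen $U_i$. Write $\tmix(\varepsilon)$ for the first $t$ with $\max_x\|M^t(x,\cdot)-\pi\|_{\TV}\le\varepsilon$, and $D(\mu)$ for relative entropy with respect to $\pi$.

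We use two results of Wang \cite[Theorem~1.1 and Corollary~1.4]{Wan26}. For every poset, every law $\mu$, and every function $f$ with $\pi(f)=0$,
\begin{equation}\label{eq:wang}
 D(\mu M)\le D(\mu K)\le\Bigl(1-\frac1n\Bigr)D(\mu),
 \qquad
 \|Mf\|_2\le\Bigl(1-\frac1n\Bigr)\|f\|_2 .
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\varepsilon_0<1$. As $n\to\infty$, uniformly for $0<\varepsilon\le\varepsilon_0$,
\begin{equation}\label{eq:main}
 \max_{|P|=n}\tmix(\varepsilon)=(1+o(1))\,n\log\frac n\varepsilon .
\end{equation}
More precisely:
\begin{enumerate}
\item[(a)] There is an absolute constant $c_0$ such that, for every poset and $0<\varepsilon<1$,
\[
 \tmix(\varepsilon)\le n\Bigl(\log(1+\log N)+\log(1/\varepsilon)+c_0\sqrt{\log(e/\varepsilon)}\Bigr).
\]
\item[(b)] Fix $0<\gamma\le1/30$. For all large $n$ there are an $n$-element poset of width $O_\gamma(\log n)$, an extension $x^0$, and a time $t_0\ge(1-13\gamma)n\log n$ such that $\|M^{t_0}(x^0,\cdot)-\pi\|_{\TV}=1-o(1)$ and
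\begin{equation}\label{eq:late}
 \|M^{t_0+t}(x^0,\cdot)-\pi\|_{\TV}\ge\frac14\Bigl(1-\frac1n\Bigr)^t
 \qquad(0\le t\le\gamma^{-1}n\log n).
\end{equation}
\end{enumerate}
\end{theorem}

Letting $\gamma$ decrease slowly to zero gives the following consequence.

\begin{corollary}
There is a sequence of $n$-element posets on which the shuffle has total variation cutoff at $n\log n$.
\end{corollary}

Thus order relations can slow the card shuffle by an asymptotic factor of $4/3$, and by no more. Our second theorem controls the probability of each individual extension.

\begin{theorem}\label{thm:uniform}
For every poset and $0<\varepsilon<1$, we have $\max_{x,y}|NM^t(x,y)-1|\le\varepsilon$ whenever
\[
 t\ge n\bigl(2\log(1+\log N)+(\log4)\log n+\log(1/\varepsilon)+2\bigr).
\]
\end{theorem}

For fixed $\varepsilon$ this threshold is at most $(2+\log4+o(1))\,n\log n$. The coefficient cannot be lowered below $2$, by Theorem~\ref{thm:main}(b) and the inequality $4\|M^t(x,\cdot)-\pi\|_{\TV}^2\le NM^{2t}(x,x)-1$. We do not determine its optimal value.

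Most of the work lies in the lower bound. Place a card on each letter of the word, and let the cards follow the ordinary shuffle. Of the first $m$ cards, about $me^{-t/n}$ are still unselected at time $t$, and these stay near the front. Blocked swaps transfer them between elements of $P$. In a suitable rooted tree they gather near the root on an almost deterministic schedule. This alone is not detectable, because the root is also near the front at equilibrium. We therefore join many trees by extra relations. At equilibrium, these relations let the later trees spread far from the front. In the dynamics, they are timed so that almost no surviving card crosses them.

Following unselected cards is the idea behind Subag's bound \cite{Sub13}. Our description of a scan by an increasing sequence of elements comes from \cite[Section~2]{Wan26}, and \eqref{eq:late} uses an approximate eigenfunction in the spirit of Wilson \cite{Wil04}. For the upper bounds, truncation of densities is a known route to total variation estimates; see Cattiaux and Guillin \cite{CG09}. We iterate it to avoid the square root in Pinsker's inequality. Theorem~\ref{thm:uniform} uses Gross's differentiation of norms \cite{Gro75}, developed for finite chains by Diaconis and Saloff-Coste \cite{DS96}.

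Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:poset} constructs the posets, and Sections~\ref{sec:equilibrium} and~\ref{sec:cards} study their equilibrium and dynamics. Section~\ref{sec:late} completes the proof of Theorem~\ref{thm:main}.

\section{Truncation and hypercontractivity}\label{sec:upper}

For $h\ge0$ put $\Ent(h)=\pi(h\log h)-\pi(h)\log\pi(h)$. Since $M$ is self-adjoint, a density $f$ evolves to $M^tf$.

\begin{lemma}\label{lem:truncate}
There is an absolute constant $c_1$ such that, for every probability density $f$ with respect to $\pi$ and every integer $k\ge0$,
\[
 \|(1-M^{kn}f)_+\|_2\le e^{-k+c_1\sqrt{k+1}}\,(1+\Ent(f)).
\]
\end{lemma}

\begin{proof}
Put $\Phi(h)=\pi(h)+\Ent(h)$ and fix an integer $s\ge2$. We claim that for each $h\ge0$ there are $h',h''\ge0$ with
\begin{equation}\label{eq:split}
 M^{sn}h=h'+h'',\qquad \Phi(h')\le5e^{-s}\Phi(h),\qquad \|h''\|_2\le e^s\Phi(h).
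\end{equation}
By homogeneity assume $\pi(h)=1$. Let $g=M^{sn}h$, $h'=g\mathbf1_{\{g>e^s\}}$, and $a=\pi(h')$. The bound on $h''=g-h'$ is immediate. The nonnegative function $g\log g-g+1$ has mean $\Ent(g)$, so
\[
 sa\le\pi(h'\log h')\le\Ent(g)+a .
\]
In particular $a\le\Ent(g)/(s-1)$. Using $a\log(1/a)\le sa+e^{-s}$, we get
\[
 \Phi(h')\le\Ent(g)+(s+2)a+e^{-s}\le5\Ent(g)+e^{-s}.
\]
By \eqref{eq:wang}, $\Ent(g)\le e^{-s}\Ent(h)$, which proves \eqref{eq:split}.

Starting from $h_0=f$, apply the claim $r=\lfloor k/s\rfloor$ times, writing $M^{sn}h_{l-1}=h_l+h_l''$. Since $1=\pi(h_r)+\sum_l\pi(h_l'')$ and $h_r\ge0$,
\[
 1-M^{kn}f\le\pi(h_r)-\sum_{l=1}^rM^{(k-ls)n}\bigl(h_l''-\pi(h_l'')\bigr).
\]
The first term is at most $5^re^{s-k}\Phi(f)$. By \eqref{eq:wang}, the $l$th summand has norm at most $5^{l-1}e^{2s-k}\Phi(f)$. The right side therefore has norm at most $2\cdot5^re^{2s-k}\Phi(f)$. Take $s=\lceil\sqrt k\,\rceil+2$.
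\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
After $\lceil n\log(1+\log N)\rceil$ steps the relative entropy is at most one. After $kn$ further steps, Lemma~\ref{lem:truncate} bounds the total variation distance by $2e^{-k+c_1\sqrt{k+1}}$. This is at most $\varepsilon$ for some $k=\log(1/\varepsilon)+O(\sqrt{\log(e/\varepsilon)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For $0<s\le1/2$ put $a(s)=(1+s\log n)/(s(1-s))$. Then
\begin{equation}\label{eq:scalar}
 w\log w-w+1\le a(s)\bigl(s+(1-s)w-w^{1-s}\bigr)\qquad(0\le w\le n).
\end{equation}
Indeed, both sides vanish at $1$, and their derivatives are $\log w$ and $(1+s\log n)(1-w^{-s})/s$. These have the same sign, and the second is at least as large in absolute value. To see this, put $v=s|\log w|$ and use $e^v-1\ge v$ for $w<1$ and $(1+v)(1-e^{-v})\ge v$ for $w>1$.

A nonnegative function $h$ of mean one on $n$ equally likely points satisfies $h\le n$ and $\E h^s\le1$. Averaging \eqref{eq:scalar} bounds its entropy by $a(s)\Cov(h^{1-s},h^s)$, and homogeneity removes the normalization. Now let $h\ge0$ be a function on $\cL(P)$. Apply this bound to $j\mapsto h(U_j^{-1}y)$ and average over $y\sim\pi$. With $\cE(f,g)=\langle f,(I-M)g\rangle_\pi$, \eqref{eq:wang} gives
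\begin{equation}\label{eq:plsi}
 \Ent(h)\le n\bigl(\Ent(h)-\Ent(K^*h)\bigr)\le n\,a(s)\,\cE(h^{1-s},h^s).
\end{equation}

Let $f_v=e^{vn(M-I)}(N\mathbf1_x)$. Let $s(v)$ solve $s'=1/a(s)$ with $s(0)=1/(2+\log N)$, and put $p=1/(1-s)$. While $s\le1/2$, \eqref{eq:plsi} yields
\[
 \frac{d}{dv}\log\|f_v\|_p=\|f_v\|_p^{-p}\bigl(s'\Ent(f_v^p)-n\cE(f_v,f_v^{p-1})\bigr)\le0 .
\]
The initial norm is $N^{s(0)}\le e$, and $p$ reaches $2$ at time
\[
 v_0=\int_{s(0)}^{1/2}a(s)\,ds\le\log(1+\log N)+(\log2)\log n .
\]
Each eigenvalue $\lambda$ of $M$ lies in $[0,1]$, so $\lambda^t\le e^{-t(1-\lambda)}$. Hence, for $t\ge2nv_0$,
\[
 NM^t(x,x)-1\le\|f_{t/(2n)}-1\|_2^2\le e^{2+2v_0-t/n}.
\]
The matrix $(NM^t(x,y)-1)_{x,y}$ is positive semidefinite, so the same bound holds for the absolute value of every entry.
\end{proof}

\section{Rows, stages, and supporting relations}\label{sec:poset}

Fix $0<\gamma\le1/30$ and an integer $T\ge10^4$ with $64T^3\le e^{\gamma T}$. From now on $n$ is large. Implied constants, and a constant $c>0$ that may change between occurrences, depend only on $\gamma$ and $T$. Set
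\[
 b=\lceil e^{T+2}\rceil,\quad E=(T+1)b,\quad L=3E,\quad g=6(T+1),\quad
 \Delta=\frac1{bg}=\frac1{2L},\quad \eta=e^\Delta-1 .
\]
Put $\lambda_s=n^{1-10\gamma}e^{-sT}T^{-3s}$, and let $S$ be the largest integer with $\lambda_S\ge n^\gamma$. Then
\begin{equation}\label{eq:S}
 ST\le\log n,\qquad (64T^3)^S\le n^\gamma,\qquad \lambda_S=\Theta(n^\gamma).
\end{equation}

We first define a rooted tree that does not depend on $n$. Each node $u$ has an index $\iota(u)$, an epoch $\kappa(u)=\lfloor\iota(u)/g\rfloor$, and a weight $\omega(u)$. The root has index $Eg$ and weight $1$. A node $u$ has one child of each index $0,\ldots,g\kappa(u)-1$, and each child has weight $\eta\omega(u)$. Epochs decrease strictly from parent to child, so the tree is finite. Every node of epoch greater than $\kappa$ has $g$ children of epoch $\kappa$. Therefore
\begin{equation}\label{eq:weights}
 \sum_{u:\,\kappa(u)\ge\kappa}\omega(u)=(1+g\eta)^{E-\kappa}\qquad(0\le\kappa\le E).
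\end{equation}

For each \emph{stage} $0\le s\le S$ and each $1\le r\le L$ we build a \emph{row} $(s,r)$. Put
\[
 \theta=sT+2(L+1-r)\Delta\in(sT,sT+1],\qquad \sigma_{s,r}(u)=\theta+\iota(u)\Delta .
\]
For every node $u$, the row contains a \emph{main chain} and a possibly empty \emph{side chain}, of respective lengths
\[
 \lambda_s\omega(u)e^\theta
 \qquad\text{and}\qquad
 \lambda_s\omega(u)e^\theta\bigl(e^{\iota(u)\Delta}-e^{g\kappa(u)\Delta}\bigr).
\]
Empty side chains are discarded. The lowest $\lambda_s\omega(u)$ elements of the main chain form the \emph{core} $C_{s,r}(u)$. We place this core below the side chain of $u$ and below the main chains of the children of $u$. Its \emph{height} is $r-\kappa(u)$. We omit the subscripts $s,r$ when the row is clear.

The \emph{branch} $\cB(u)$ is the union of the chains of $u$ and its descendants in the row. List it recursively: first the main chain of $u$, then the branches of its children by increasing index, and finally its side chain. Induction and the identity $1+\eta\sum_{0\le l<\iota}e^{l\Delta}=e^{\iota\Delta}$ give, for each child $v$ of $u$,
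\begin{equation}\label{eq:counts}
\begin{aligned}
 |\cB(u)|&=|C(u)|e^{\sigma(u)},\\
 \#\{\text{elements of $\cB(u)$ listed before $\cB(v)$}\}&=|C(u)|e^{\sigma(v)},\\
 \#\{\text{elements of $\cB(u)$ listed before or in $\cB(v)$}\}&=|C(u)|e^{\sigma(v)+\Delta}.
\end{aligned}
\end{equation}

Next we cut the chains into pieces. Consider a main or side chain of stage $s$ and length $\ell$. For integers $0\le k<sT$, its \emph{$k$-segment} consists of the elements whose rank from the bottom lies in $(\ell e^{-k-1},\ell e^{-k}]$. Its remaining elements outside the core form its \emph{stub}. The stubs attached to a core $C$ have at most $(e-1+e^{T+2}/b)|C|\le3|C|$ elements in total. The lowest $\lambda_s/\log n$ elements of the root core form the \emph{foot} of the row. A foot lies below the rest of its row.

Put $h_q=2E-qb$ for $0\le q\le T$. We add two kinds of relations between rows.
\begin{enumerate}
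\item[(R1)] $C_{s,r}(u)<C_{s,r+1}(u)$ for every non-root $u$ and $r<L$.
\item[(R2)] Let $k=sT+q$ with $0\le s<S$ and $0\le q<T$. A \emph{$k$-prop} is a non-root core $C_{s,r}(u)$ of height $h_{q+1}$ with $\kappa(u)\ge(q+1)b$. Every $k$-prop is placed below every $k$-segment.
\end{enumerate}
Both kinds lead from an earlier row to a later row in lexicographic order. Together with the relations within rows, they generate a poset $Q$ of size $m=\Theta(n^{1-10\gamma})$. Let $P$ be the disjoint union of $Q$ and a \emph{filler} chain of length $n-m$. It is a union of $O(\log n)$ chains. The extension $x^0$ lists the rows in lexicographic order, each as described above, and then the filler.

Set $t_0=STn$. By \eqref{eq:S}, the length $\ell$ of every main or side chain satisfies
\begin{equation}\label{eq:sizes}
 \ell\ge cmn^{-\gamma},\qquad cn^\gamma\le\ell e^{-ST}\le me^{-ST}=O(n^{2\gamma}).
\end{equation}
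In particular, $t_0\ge(1-13\gamma)n\log n$.

The \emph{blocks} of $P$ are the segments, stubs, non-root cores, feet, remainders of root cores, and the filler. There are $O(\log^2n)$ of them, and $P$ is obtained by substituting chains into a poset of blocks. Each block has at least $cn^\gamma/\log n$ elements. Rounding their sizes to integers thus changes the counts by factors $1+o(1)$. All estimates below allow such factors, and we suppress the rounding.

\section{Positions at equilibrium}\label{sec:equilibrium}

Let $R_s$ be the union of the cores and stubs of stage $s$. It is a down-set of size $O(\lambda_s)$. Let $G_s$ be the union of all $k$-segments with $sT\le k<(s+1)T$, so that $G_{-1}=G_S=\emptyset$. A row of stage $s'$ has at most $\lambda_{s'}e^{s'T+T+2}$ elements. Summing over $s'>s$ shows that, for $k=sT+q$,
\begin{equation}\label{eq:segments}
 \#\{\text{elements in $k$-segments}\}\le2Le^{T+2-q}T^{-3}\lambda_s .
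\end{equation}
In particular $|G_s|=O(\lambda_s)$. Put $V=\lceil n^{1-2\gamma}\rceil$.

\begin{lemma}\label{lem:equilibrium}
For each $0\le s\le S$, the following holds with $\pi$-probability at least $1-e^{-c\lambda_s/\log n}$. The first $V$ positions contain no element of $G_s$ and fewer than $\lambda_s/(2\log n)$ elements of $R_s$.
\end{lemma}

\begin{proof}
Let $\xi$ be uniform on the order polytope $\cO(P)$, the set of order-preserving maps $P\to[0,1]$. The word obtained by sorting $\xi$ has law $\pi$. It is independent of the sorted values, which are uniform order statistics \cite{Sta86}.

An order polytope with additional positive upper bounds on its coordinates is a sublattice of the cube. By the FKG inequality \cite{FKG71,KR80}, increasing functions have nonnegative covariance under its uniform measure. Hence imposing further upper bounds lowers the law stochastically. Deleting a down-set also lowers the law of the remaining coordinates, because their original marginal density is increasing on their order polytope.

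Delete the filler, the root cores, and all cores of height at most zero. These form a down-set; call its complement $P^+$. We assign an interval $[\alpha_B,\beta_B]$ to each block $B$ of $P^+$. Put $\delta_s=64^{-s}$ and
\[
 p_h=10(2L-h)+b\Bigl\lfloor\frac{L-h}b\Bigr\rfloor,\qquad \zeta_h=\sum_{l=1}^h\frac1{p_l}.
\]
For $1\le h\le L$ we have $10L\le p_h\le21L$ and
\begin{equation}\label{eq:excess}
 p_h-p_{h+1}=10+b\mathbf1_{\{b\mid h\}}.
\end{equation}
Thus $\zeta_L\le1/10$ and $\zeta_{h_T}\ge1/63$. The intervals are:
\begin{itemize}
\item $[\delta_s\zeta_{h-1},\delta_s\zeta_h]$ for a core of stage $s$ and height $h$;
\item $[\beta_C,\delta_s]$ for a stub of stage $s$ attached to the core $C$, where $\beta_C=0$ if $C$ was deleted;
\item $[\delta_s\zeta_{h_{q+1}},\delta_s\zeta_{h_q}]$ for an $(sT+q)$-segment.
\end{itemize}
If $A<B$, then $\beta_A\le\alpha_B$. It suffices to check the generating relations. For these, note that a child core has greater height than its parent and that $\delta_{s+1}\le\delta_s\zeta_{h_T}$.

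Define the \emph{pressure} $\Pi_B=(|B|-2)/(\beta_B-\alpha_B)$. When $\alpha_B>0$, we distribute $\Pi_B$ as a load on cores $A<B$ with $\beta_A=\alpha_B$. A core loads the core of the same node in the preceding row. A stub loads its own core. A $k$-segment loads the $k$-props in proportion to their weights.

For $k=sT+q$, each non-root node of epoch at least $(q+1)b$ gives exactly one $k$-prop. By \eqref{eq:weights} and $g\eta\ge1/b$, their total weight is at least $(1+1/b)^{(T-q)b}-1\ge\frac12e^{T-q}$. The interval of a $k$-segment has length at least $\delta_sb/(21L)$. By \eqref{eq:segments} and $T\ge10^4$, the load from segments on a $k$-prop $A$ is at most
\[
 \frac{84e^2L^2}{bT^3}\cdot\frac{|A|}{\delta_s}\le b\,\frac{|A|}{\delta_s}.
\]
Now let $A$ be any core of $P^+$, of stage $s$ and height $h$. It is a $k$-prop for at most one $k$, and only if $b\mid h$. In units of $|A|/\delta_s$, its pressure is $p_h+o(1)$ and its total load is at most $p_{h+1}+4+b\mathbf1_{\{b\mid h\}}+o(1)$. By \eqref{eq:excess}, its pressure exceeds its load by at least $5|A|/\delta_s$.

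Consider the uniform law on the part of $\cO(P^+)$ where each block $B$ has coordinates at most $\beta_B$. This set has volume at least $\prod_B(\beta_B-\alpha_B)^{|B|}/|B|!$. Let $\xi_B^-$ and $\xi_B^+$ be the lowest and highest coordinates of $B$. Integrating out the others shows that their joint density is at most
\[
 e^{O(\log^3n)}\prod_B\Bigl(\frac{\xi_B^+-\xi_B^-}{\beta_B-\alpha_B}\Bigr)^{|B|-2}
 \le e^{O(\log^3n)}\exp\sum_B\Pi_B\bigl((\alpha_B-\xi_B^-)-(\beta_B-\xi_B^+)\bigr).
\]
If $B$ loads $A$, then $\alpha_B-\xi_B^-\le\beta_A-\xi_A^+$. If $\alpha_B=0$, then $\alpha_B-\xi_B^-\le0$. The last sum is therefore at most
\[
 -\sum_A(\Pi_A-\text{load on }A)(\beta_A-\xi_A^+),
\]
and each product here is nonnegative. A prop $A$ of stage $s$ has $\beta_A\ge\delta_s/63$. Hence $\xi_A^+<\delta_{s+1}$ has probability at most $e^{O(\log^3n)-c\lambda_s}$. Every segment lies above a prop, and $\lambda_s\ge n^\gamma$. The two stochastic comparisons now give, for the uniform law on $\cO(P)$,
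\begin{equation}\label{eq:high}
 \Pr(\xi_a\ge\delta_{s+1}\text{ for all }a\in G_s)\ge1-e^{-c\lambda_s}.
\end{equation}

Every element outside $R_s$ that covers an element of $R_s$ lies in $G_{s-1}\cup G_s$. Condition on the coordinates outside $R_s$, and suppose that the events in \eqref{eq:high} hold for $s-1$ and $s$. The conditional law on $R_s$ then dominates the uniform law on $\delta_{s+1}\cO(R_s)$. Under the latter, the number of coordinates at most $2V/n$ is binomial. Its mean is $O(\lambda_sn^{-\gamma})$, since $\delta_{s+1}\ge n^{-\gamma}/64$. It reaches $\lambda_s/(2\log n)$ with probability at most $e^{-\lambda_s/\log n}$.

This proves the assertion with the first $V$ positions replaced by the coordinates at most $2V/n$. By Markov's inequality, the $V$th smallest coordinate is at most $2V/n$ with probability at least $1/2$, independently of the word. Returning to positions therefore at most doubles the failure probability.
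\end{proof}

Let $F$ be the foot of row $(S,1)$, and let $H$ be $Q$ with all other feet removed. Then $H$ is an up-set of $P$. Let $Y(x)$ count the elements of $H$ among the first $V$ letters of $x$. On the event of Lemma~\ref{lem:equilibrium}, no element of $(R_s\cup G_s)\setminus F$ contributes to $Y$, because no foot of stage $s$ lies entirely in those positions. Apply the entropy inequality $\mu(A)\log(1/\pi(A))\le D(\mu)+\log2$ to the complementary event and sum over $s$. For every law $\mu$ we obtain
\begin{equation}\label{eq:Y}
 \mu(Y)=O\bigl(D(\mu)\log^2n+n^\gamma\bigr).
\end{equation}

\section{Surviving cards}\label{sec:cards}

Place a card in each position. A step $(i,j)$ \emph{selects} the card in position $i$ and moves it to position $j$ by adjacent exchanges, which are never blocked. The \emph{holder} of a card is the element of $P$ in the same position. At an allowed swap both cards keep their holders, and at a blocked swap they trade holders. Thus an unselected card changes holder at most once in a step. It passes down a cover relation if $i<j$, and up a cover relation if $i>j$.

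For a step from $x$, put $y=U_ix$ and $z_l=(U_l^{-1}y)_l$. This is the element that would hold the selected card in position $l$. The preceding description gives
\[
 z_1\le_Pz_2\le_P\cdots\le_Pz_n .
\]
Let $W=4m$. Call the step an \emph{intrusion} if $j\le W$ and $z_W\in H$, and let $J(x)$ be the probability that a step from $x$ is an intrusion.

\begin{lemma}\label{lem:intrusion}
For every law $\nu$,
\[
 \sum_{t=0}^{n-1}(\nu M^t)(J)\le n^{-7\gamma}\bigl(D(\nu)+n^\gamma\bigr).
\]
\end{lemma}

\begin{proof}
Put $\nu_t=\nu M^t$ and take $x\sim\nu_t$. Each $U_i$ is a bijection, so the mutual information of $i$ and $y$ is $D(\nu_t)-D(\nu_tK)\le D(\nu_t)-D(\nu_{t+1})$.

Consider the event $A=\{z_W\in H,\ W<i\le V\}$, which depends only on $(i,y)$. On $A$ we have $x_i=z_i\in H$, so its probability is $a\le\nu_t(Y)/n$. Under the product of the laws of $i$ and $y$, its probability is $a'=\nu_t(J)(V-W)/W$. The variational formula for relative entropy, tested on $-\mathbf1_A$, bounds the mutual information below by
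\[
 -a-\log\bigl(1-(1-e^{-1})a'\bigr)\ge a'/2-a .
\]
Hence
\[
 \nu_t(J)\le\frac{2W}{V-W}\Bigl(D(\nu_t)-D(\nu_{t+1})+\frac{\nu_t(Y)}n\Bigr).
\]
Sum over $t$, using \eqref{eq:Y} and $W/V=O(n^{-8\gamma})$.
\end{proof}

Let $\mu_t=M^t(x^0,\cdot)$. An extension is determined by the positions of the elements of $Q$, so $N\le n^m$. By \eqref{eq:wang},
\begin{equation}\label{eq:Dt}
 D(\mu_t)\le me^{-t/n}\log n .
\end{equation}

\begin{lemma}\label{lem:front}
With $\mu_{t_0}$-probability $1-o(1)$, all of $F$ lies in the first $2m$ positions.
\end{lemma}

\begin{proof}
A \emph{survivor} is one of the first $m$ cards that has not yet been selected. Survivors keep their initial relative order. At each intrusion, \emph{mark} the selected card and every card that changes block. This makes $O(\log^2n)$ marks, since the sequence $(z_l)$ never returns to a block. A mark lasts until its card is next selected. An unmarked survivor is \emph{good}.

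With probability $1-o(1)$, the following hold for all $t\le t_0$:
\begin{enumerate}
\item[(i)] every survivor is in the first $2m$ positions;
\item[(ii)] at most $n^{-6\gamma}me^{-t/n}$ cards are marked;
\item[(iii)] for each main or side chain, of length $\ell$, the number of good cards that started in it is $(1+o(1))\ell e^{-t/n}$.
\end{enumerate}
For (i), a survivor moves by at most one position per step. From position $l$ its drift is $(n+1-2l)/n^2$, which is at most $1/n$ in absolute value. Since $t_0\le n\log n$ and $m\ge cn^{2/3}$, Azuma's inequality and a union bound apply.

For (ii), let $k\le ST$. By Lemma~\ref{lem:intrusion}, \eqref{eq:sizes}, and \eqref{eq:Dt}, the expected number of marks made between times $kn$ and $(k+1)n$ is $O(n^{-7\gamma}me^{-k}\log^3n)$. Each later step erases a given mark with probability $1/n$. So the expected number of marks present at some time in this interval is $O(n^{-7\gamma}me^{-k}\log^4n)$. Use Markov's inequality and sum over $k$.

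For (iii), the number of survivors from a chain has mean $\ell(1-1/n)^t\ge cn^\gamma$. Its variance is at most its mean, by negative correlation. Apply Chebyshev's inequality at times spaced about $n/\log n$ apart, and use monotonicity in between. By (ii) and \eqref{eq:sizes}, the number of marked cards is $o(\ell e^{-t/n})$.

Assume (i)--(iii). The rest of the argument is deterministic, and starts from three observations.

First, an unselected card in a position $l<W$ can pass to a higher block only at an intrusion. Indeed, it passes from $z_l$ to $z_{l+1}$, and $j\le l$. If $z_W\notin H$, these two elements lie in the same foot or in the filler.

Second, a card that precedes a survivor is good, marked, or held outside $H$. If it was never selected, it is itself a survivor. Otherwise it has stayed in the first $2m$ positions since its last selection. If it is unmarked, that step was not an intrusion and left it outside $H$. By the first observation it has not entered $H$ since.

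Third, a card cannot pass down to an element $a$ if, at the start of the step, some earlier card is held by an element $a'>_Pa$. Just before such a pass, $a$ would hold the selected card, whose previous holders in the step are all at most $a$. The earlier card would therefore be unselected and still held by $a'$. Then $a'$ would precede $a$ in a linear extension, which is impossible.

We prove the following by induction on $t\le t_0$:
\begin{enumerate}
\item[(A)] each good card is in its initial block or in a lower block of the same row;
\item[(B)] if $t/n\le\sigma(u)-\Delta/4$, each good card that started in $\cB(u)$ is still in $\cB(u)$.
\end{enumerate}
Both hold at time zero. Suppose that they hold at time $t$. They have two consequences at that time.
\begin{enumerate}
\item[(C)] If $t/n\le\sigma(u)-\Delta/4$, some good card from $\cB(u)$ is held strictly above $C(u)$. If also $t/n\le\sigma(v)-\Delta/4$ for a child $v$ of $u$, it can be chosen to precede all good cards from $\cB(v)$.
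\item[(D)] If a non-root core $C(v)$ holds a good card, then $t/n<\sigma(v)+5\Delta/4$. If a $k$-segment holds a good card, then $t/n<k+1+\Delta/4$.
\end{enumerate}
In either case of (C), there are more than $|C(u)|$ eligible good cards, by \eqref{eq:counts} and (iii). By (B) they all lie in $\cB(u)$, so one lies above the core.

For (D), suppose $C(v)$ holds a good card, and let $u$ be the parent of $v$. By (A), the card started in $\cB(v)$. Every card in $C(u)$ precedes it. The good ones among these therefore started in the part of $\cB(u)$ listed before or in $\cB(v)$. Only $o(|C(u)|)$ elements of $C(u)$ lie outside $H$, and the marked cards are negligible as in (iii). The second observation and \eqref{eq:counts} give
\[
 (1-o(1))|C(u)|\le(1+o(1))|C(u)|e^{\sigma(v)+\Delta-t/n}.
\]
For a $k$-segment in a chain of length $\ell$, consider instead the elements below it in that chain. Their good cards started in that chain, by (A) and the initial order. The same count gives $(1-o(1))\ell e^{-k-1}\le(1+o(1))\ell e^{-t/n}$. This proves (D).

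Now let $t<t_0$, and consider a card that is still good at time $t+1$. By the first observation, it has not passed to a higher block. So (A) can fail only if it passes along (R1) or (R2) to the top of a core $C_{s,r}(u)$ in an earlier row. In the first case $\sigma_{s,r}(u)=\sigma_{s,r+1}(u)+2\Delta$. In the second, the core is a $k$-prop and $\sigma_{s,r}(u)\ge k+1+2\Delta$. In both cases (D) gives $t/n\le\sigma_{s,r}(u)-\Delta/4$. By (C), a good card from the earlier row is held above this core, so the third observation forbids the pass.

Given (A), statement (B) can fail only by a pass from the bottom of a core $C(v)$ to the top of its parent core, with $t/n\le\sigma(v)-\Delta/4$. The second part of (C) and the third observation forbid this as well. The induction is complete.

At time $t_0$, apply (C) to the root of row $(S,1)$. Some survivor is held above $F$, and (i) finishes the proof.
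\end{proof}

\section{An approximate eigenfunction}\label{sec:late}

Fix a smooth nonincreasing function $\chi_0$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Put $\chi(l)=\chi_0(l/m)$ and
\[
 \phi(x)=\sum_{l:\,x_l\in F}\chi(l).
\]

\begin{lemma}\label{lem:eigen}
We have $M\phi=(1-1/n)\phi+\psi_1+\psi_2+\psi_3$, where
\[
 0\le\psi_1\le J,\qquad \psi_2\ge0,\qquad \pi(\psi_2)\le e^{-n^{\gamma/2}},\qquad \|\psi_3\|_\infty=O(n^{-1-6\gamma}).
\]
\end{lemma}

\begin{proof}
For a step from $x$ to $x'$, consider the cards held by $F$ before the step, other than the selected card. Let $\phi^\circ$ be the sum of $\chi$ over their new positions. Each card is selected with probability $1/n$. Otherwise it moves by at most one, with drift $O(1/n)$. Taylor's formula gives $\E\phi^\circ=(1-1/n)\phi(x)+O(|F|/m^2)$. This error is $\psi_3$, and its bound follows from $\gamma\le1/30$.

Since $F$ is a down-set, there is $l\ge0$ such that $z_1,\ldots,z_l\in F$ and $z_{l+1},\ldots,z_n\notin F$. Then
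\[
 \phi(x')-\phi^\circ=
 \begin{cases}
 \chi(j),&i,j\le l,\\
 \chi(j)-\chi(l+1),&j\le l<i,\\
 \chi(l),&i\le l<j,\\
 0,&i,j>l.
 \end{cases}
\]
All four values lie in $[0,1]$. In the first two cases a nonzero value requires $j<3m$. Since $z_j\in F\subset H$, the step is then an intrusion. These cases contribute $\psi_1$.

In the third case, $x_{l+1}=z_{l+1}$ lies above all of $F$. A nonzero value forces $F$ into the first $V$ positions of $x$. This case contributes $\psi_2$, and Lemma~\ref{lem:equilibrium} bounds its mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The event in Lemma~\ref{lem:front} has $\pi$-probability $o(1)$, by Lemma~\ref{lem:equilibrium} with $s=S$. Hence $\|\mu_{t_0}-\pi\|_{\TV}=1-o(1)$. Put $\Lambda(t)=\mu_{t_0+t}(\phi)-\pi(\phi)$. The same two lemmas give $\Lambda(0)\ge|F|/3$.

Fix an integer $0\le k\le\gamma^{-1}\log n$, and let $f$ be the density of $\mu_{t_0+kn}$. Write the Jordan decomposition as $\mu_{t_0+kn}-\pi=\alpha(\nu^+-\nu^-)$, with probability measures $\nu^\pm$. Jensen's inequality gives $D(\nu^-)\le2\log\|d\nu^-/d\pi\|_2$. Also $D(\mu_{t_0})=O(n^{2\gamma}\log n)$, by \eqref{eq:sizes} and \eqref{eq:Dt}. Lemma~\ref{lem:truncate} therefore yields
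\[
 \alpha\bigl(1+D(\nu^-)\bigr)\le2\|(1-f)_+\|_2\le n^{3\gamma}e^{-k}.
\]
For $kn\le t<(k+1)n$, Lemma~\ref{lem:eigen} gives $\Lambda(t+1)\ge(1-1/n)\Lambda(t)-d_t$, where
\[
 d_t=\alpha\,(\nu^-M^{t-kn})(J)+\pi(\psi_2)+2\alpha\|\psi_3\|_\infty .
\]
By Lemma~\ref{lem:intrusion}, these $n$ errors sum to $O(n^{-3\gamma}e^{-k})$. In the same range $(1-1/n)^{-t-1}=O(e^k)$. Summing over $k$, we find that for $t\le\gamma^{-1}n\log n$,
\[
 (1-1/n)^{-t}\Lambda(t)\ge|F|/3-O(n^{-3\gamma}\log n)\ge|F|/4 .
\]
Since $0\le\phi\le|F|$, this proves \eqref{eq:late}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
The upper bound follows from part (a) and $N\le n!$. For the lower bound, fix $\gamma$. If $n^{-1/\gamma}\le\varepsilon\le\varepsilon_0$ and $n$ is large, the poset of part (b) has
\[
 \tmix(\varepsilon)\ge t_0+(n-1)\log\frac1{4\varepsilon}\ge(1-14\gamma)\,n\log\frac n\varepsilon .
\]
If $\varepsilon<n^{-1/\gamma}$, use the antichain. Its shuffle has the eigenvalue $\lambda=1-(n+2)/n^2$ \cite{AST17}. Starting where a corresponding eigenfunction has largest modulus, the distance at time $t$ is at least $\lambda^t/2$. Hence
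\[
 \tmix(\varepsilon)\ge(1-o(1))\,n\log\frac1\varepsilon\ge(1-\gamma-o(1))\,n\log\frac n\varepsilon .
\]
Since $\gamma$ can be arbitrarily small, \eqref{eq:main} follows.
\end{proof}

\begin{thebibliography}{FKG71}
\small

\bibitem[AST17]{AST17}
Arvind Ayyer, Anne Schilling, and Nicolas M. Thi\'ery.
\newblock Spectral gap for random-to-random shuffling on linear extensions.
\newblock \emph{Experimental Mathematics} 26 (2017), 22--30.

\bibitem[BN19]{BN19}
Megan Bernstein and Evita Nestoridi.
\newblock Cutoff for random to random card shuffle.
\newblock \emph{The Annals of Probability} 47 (2019), 3303--3320.

\bibitem[CG09]{CG09}
Patrick Cattiaux and Arnaud Guillin.
\newblock Trends to equilibrium in total variation distance.
\newblock \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 45 (2009), 117--145.

\bibitem[DS96]{DS96}
Persi Diaconis and Laurent Saloff-Coste.
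\newblock Logarithmic Sobolev inequalities for finite Markov chains.
\newblock \emph{The Annals of Applied Probability} 6 (1996), 695--750.

\bibitem[FKG71]{FKG71}
C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre.
\newblock Correlation inequalities on some partially ordered sets.
\newblock \emph{Communications in Mathematical Physics} 22 (1971), 89--103.

\bibitem[Gro75]{Gro75}
Leonard Gross.
\newblock Logarithmic Sobolev inequalities.
\newblock \emph{American Journal of Mathematics} 97 (1975), 1061--1083.

\bibitem[KR80]{KR80}
Samuel Karlin and Yosef Rinott.
\newblock Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions.
\newblock \emph{Journal of Multivariate Analysis} 10 (1980), 467--498.

\bibitem[Sta86]{Sta86}
Richard P. Stanley.
\newblock Two poset polytopes.
\newblock \emph{Discrete \& Computational Geometry} 1 (1986), 9--23.

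\bibitem[Sub13]{Sub13}
Eliran Subag.
\newblock A lower bound for the mixing time of the random-to-random insertions shuffle.
\newblock \emph{Electronic Journal of Probability} 18 (2013). arXiv:1112.5847.

\bibitem[Wan26]{Wan26}
Haoran Wang.
\newblock Optimal mixing of random-to-random shuffling on linear extensions.
\newblock Preprint (2026), arXiv:2611.19829.

\bibitem[Wil04]{Wil04}
David B. Wilson.
\newblock Mixing times of lozenge tiling and card shuffling Markov chains.
\newblock \emph{The Annals of Applied Probability} 14 (2004), 274--325.

\end{thebibliography}
\end{document}
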